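\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{{\cal L}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainlem}[thm]{Main Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title{Riesz sets and Bochner measurability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

One way to state the F.\ and M.\ Riesz Theorem is that a measure on the
circle with no negative frequencies moves continuously in norm when it is
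rotated. In this form the theorem was extended by de Leeuw and Glicksberg
\cite{dg} to one-parameter subgroups of compact abelian groups, by Forelli
\cite{forelli} to flows on locally compact spaces, and by Asmar and
Montgomery-Smith \cite{am} to groups of operators on an abstract space of
measures. In all three papers the acting group is $\R$ and the spectrum lies
in a half-line. Here we characterize, for every locally compact abelian
group, the closed sets that can take the place of the half-line. We begin
with the theorem to be generalized and the work that surrounds it.

\bigskip\noindent
{\bf The theorem of Asmar and Montgomery-Smith}\ \ Let $T=(T_t)_{t\in\R}$ be
a group of isomorphisms of a space of measures $M(\Sigma)$. Suppose that $T$
satisfies a condition on its adjoints and a nondegeneracy condition called
hypothesis $(A)$, both recalled below. Main Theorem 3.4 and Theorem 3.6 of
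\cite{am} say:

\smallskip
{\em if $T$ is uniformly bounded and $\mu$ is weakly analytic, then
$t\mapsto T_t\mu$ is Bochner measurable, and indeed uniformly continuous.}
\smallskip

Asmar, Montgomery-Smith and Saeki \cite{ams} later showed how to transfer the
norm of a convolution operator from a subspace $L^1_S(G)$ to spaces of
measures, under a stronger condition than $(A)$. Combining this with
Littlewood--Paley theory, they obtained extensions of Forelli's theorem and of
Bochner's theorem on sectors \cite{bochner}. Groups with ordered duals are
treated by the same method in \cite{am2}.

In another direction, a closed subset $S$ of the dual of $G$ is called a Riesz
set if every measure on $G$ whose Fourier transform vanishes off $S$ is
absolutely continuous (see Meyer \cite{meyer}). For a {\em compact} abelian
group acting on a locally compact space, Yamaguchi \cite{yama} extended
Forelli's theorem on the Lebesgue decomposition to all Riesz sets, and Finet
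and Tardivel-Nachef \cite{ft} carried this work further. The compact case of
our theorem is close to theirs. What is new below concerns noncompact groups.

\bigskip\noindent
{\bf Goals of this paper}\ \ For a noncompact group the Riesz sets are not the
answer. The set $\Z$ has empty interior, so it is a Riesz set in $\R$. Yet it
is the spectrum of a point mass on the circle when $\R$ acts by rotation. Our
Main Theorem (Theorem \ref{main}) identifies the right class:

\smallskip
{\em the theorem of \cite{am} holds for the group $G$ and the closed set $S$
if and only if it holds for one representation, namely translation on the dual
of the bounded uniformly continuous functions on $G$. This happens if and only
if a certain inequality holds for scalar functions in $L^1(G)$ with spectrum
near $S$.}
\smallskip

We call such sets Forelli sets, and we prove the following about them.
\begin{itemize}
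\item If a uniform neighborhood of $S$ is a Riesz set, then $S$ is a Forelli
set, and no bound on $\|T_t\|$ is needed (Theorem \ref{unbounded}). In
particular, uniform boundedness can be deleted from the Main Theorem of
\cite{am}.
\item A closed star-shaped subset of $\R^n$, such as a convex set or an
arbitrary cone, is a Forelli set if and only if it contains no line (Theorem
\ref{star}).
\item A locally finite set is a Forelli set if and only if it is a Riesz set
for the discrete topology of the dual group (Theorem \ref{discrete}).
\end{itemize}
The last result suggests a simple sufficient condition: that $S$ be a Riesz set
for both the given and the discrete topology. This fails even for the thinnest
sets in the arithmetic sense (Theorem \ref{indep}):

\smallskip
{\em there is a closed subset of $\R$, linearly independent over $\Q$, that
is not a Forelli set.}
\smallskip

We also show that none of the hypotheses on $T$ in the Main Theorem can be
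omitted.

\bigskip\noindent
{\bf Notation and Definitions}\ \ Throughout, $G$ is a locally compact abelian
group with dual group $\Gamma$ and Bohr compactification $bG$. We follow
\cite{hr} for measure theory on $G$; in particular, $L^\infty(G)$ is taken
modulo locally null sets. Standard facts about $L^1(G)$ are in \cite{rudin}.
For a function $k$ on $G$ we write $k_t(x)=k(x+t)$ and $\check k(x)=k(-x)$. For
a compact neighborhood $U$ of $0$ we write $k^U=1_U/|U|$. If $E\subset\Gamma$,
then $L^1_E(G)$ and $M_E(G)$ consist of the integrable functions and the
measures whose Fourier transforms vanish off $E$. {\em Convex weights} are
finitely many numbers $a_1,\dots,a_J\ge0$ with sum $1$.

Let $\Sigma$ be a sigma algebra, $M(\Sigma)$ the Banach space of complex
measures on it, and $\cL^\infty(\Sigma)$ the bounded measurable functions. A
{\em representation} is a homomorphism $t\mapsto T_t$ of $G$ into the group of
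bounded invertible operators on $M(\Sigma)$. For $\mu\in M(\Sigma)$,
$A\in\Sigma$ and $h\in\cL^\infty(\Sigma)$, put
$$\mu_A(t)=T_t\mu(A),\qquad \mu_h(t)=\int h\,d(T_t\mu).$$
We call $\mu$ {\em weakly measurable}, {\em weakly bounded}, or {\em weakly
null} if every $\mu_A$ is Haar measurable, belongs to $L^\infty(G)$, or
vanishes locally almost everywhere, respectively. The first two notions agree
when $T$ is uniformly bounded.

\begin{defn}
A representation $T$ is admissible if
\begin{equation}\label{adj}
T_t^*\,\cL^\infty(\Sigma)\subset\cL^\infty(\Sigma)\quad\mbox{for all }t\in G,
\end{equation}
and if it satisfies hypothesis $(A)$: the only weakly null measure is $0$.
\end{defn}

For $G=\R$ these are the conditions of \cite{am}. The spectrum $\spec_T\mu$ of
a weakly bounded measure is the zero set of the closed ideal
$$\{k\in L^1(G):\ k*\mu_A=0\mbox{ for all }A\in\Sigma\}.$$
It lies in a closed set $S$ exactly when this ideal contains every $k$ for
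which $\supp\widehat k$ is compact and disjoint from $S$. A weakly analytic
measure in the sense of \cite{am}, one with every $\mu_A$ in $H^\infty(\R)$, is
weakly bounded and has its spectrum in $[0,\infty)$.

We say that $\mu$ {\em translates continuously} if $t\mapsto T_t\mu$ is norm
continuous. This implies Bochner measurability on each $\sigma$-compact set.
If $\|T_t\|\le c$ for all $t$, the converse holds too, and the continuity is
uniform. Indeed, for a compact neighborhood $K$ of $0$,
$$c^{-1}|K|\,\|T_s\mu-\mu\|\le\int_K\|T_{t+s}\mu-T_t\mu\|\,dt,$$
and the right side tends to $0$ with $s$ when the orbit is locally Bochner
integrable.

\begin{ex}\label{algebra}
{\rm Let $C_u(G)$ denote the bounded uniformly continuous functions on $G$,
and let ${\cal A}$ be a translation invariant unital $C^*$-subalgebra of it.
Then ${\cal A}^*=M(\Sigma)$, where $\Sigma$ consists of the Baire sets of the
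maximal ideal space. The formula $T_t\Lambda(h)=\Lambda(h_{-t})$ defines an
isometric representation. It is induced by homeomorphisms, so (\ref{adj})
holds. For $h\in{\cal A}$ the function $\Lambda_h$ is continuous. Taking
bounded pointwise limits, we see that every $\Lambda$ is weakly measurable. If
$\Lambda$ is weakly null, these continuous functions vanish, so $\Lambda=0$.
Thus $T$ is admissible (compare \cite[Example 1.4]{am}). We will use
${\cal A}=C_u(G)$, and also the almost periodic functions, for which
${\cal A}^*=M(bG)$.}
\end{ex}

\begin{defn}
A closed set $S\subset\Gamma$ is a Forelli set if every $\Lambda\in C_u(G)^*$
with spectrum in $S$ translates continuously.
\end{defn}

A measure on $G$ translates continuously if and only if it is absolutely
continuous. Hence every Forelli set is a Riesz set, and the two notions
coincide when $G$ is compact.

\begin{defn}
A bounded sequence $(u_j)$ in $L^1(G)$ is vanishing if $\|u_j*g\|_1\to0$ for
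every $g\in L^1(G)$.
\end{defn}

\noindent
{\bf Organization of the paper}\ \ Section 2 contains the Main Lemma and a test
for continuity. Section 3 contains the Main Theorem and the result on unbounded
representations. In Section 4 we describe the locally finite and the
star-shaped Forelli sets. Section 5 is devoted to counterexamples.

\section{The Main Lemma}

We first define convolution, without assuming any bound on $\|T_t\|$. By a
partition we mean a finite partition of the underlying space into members of
$\Sigma$.

\begin{lem}\label{conv}
Let $T$ satisfy (\ref{adj}) and let $\mu$ be weakly bounded. There is a
constant $b$ with the following properties.

(a) For $k\in L^1(G)$, the formula $k*\mu(A)=k*\mu_A(0)$ defines a measure, and
$\|k*\mu\|\le b\|k\|_1$. For every partition $\pi$ we have
$\sum_{A\in\pi}|\mu_A|\le b$ locally almost everywhere.

(b) We have $(k*\mu)_A=k*\mu_A$ and $T_t(k*\mu)=k_t*\mu$. In particular, the
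orbit of $k*\mu$ is bounded and continuous.

(c) On the closure $Y$ of $\{k*\mu:\ k\in L^1(G)\}$, the representation $T$ is
strongly continuous and bounded on compact subsets of $G$.

If $\|T_t\|\le c$ for all $t$, one can take $b=c\|\mu\|$.
\end{lem}
\pf (a) The function $\check k$ vanishes off a $\sigma$-compact set. On that
set the family $(|\mu_A|)_{A\in\Sigma}$ has an essential supremum $m$, which is
the pointwise supremum of a countable subfamily. Thus
$m(t)\le\|T_t\mu\|<\infty$. By dominated convergence,
$$A\mapsto\int_{\{m\le n\}}k(-t)\mu_A(t)\,dt$$
is a measure for each $n$. These measures converge setwise to $k*\mu$, which is
therefore a measure by Nikod\'ym's convergence theorem. The map
$k\mapsto k*\mu$ has a closed graph; let $b$ be its norm. For simple $h$,
\begin{equation}\label{pair}
\int h\,d(k*\mu)=\int_G k(-s)\mu_h(s)\,ds,
\end{equation}
and so $\|\mu_h\|_\infty\le b\|h\|_\infty$. Taking $h=\sum_{A\in\pi}c_A1_A$,
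with the $c_A$ running through a countable dense subset of the unit circle, we
get the estimate for partitions.

(b) By uniform approximation, (\ref{pair}) holds for all
$h\in\cL^\infty(\Sigma)$. Apply it to $h=T_t^*1_A$, for which
$\mu_h(s)=\mu_A(s+t)$.

(c) By (b), $Y$ is invariant, and $t\mapsto\|T_t|_Y\|$ is a supremum of
continuous functions. By Baire's theorem it is bounded on some nonempty open
set. Being submultiplicative, it is bounded on every compact set. Strong
continuity now extends from the measures $k*\mu$ to $Y$. The last assertion of
the lemma is clear.

\bigskip
The next lemma shows that vanishing sequences detect any failure of continuity.
It is the only place in this section where hypothesis $(A)$ is used.

\begin{lem}\label{test}
Let $T$ be admissible, and let $\mu$ be a weakly bounded measure that does not
translate continuously. Then there is $\delta>0$ such that, for every
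neighborhood $N$ of $0$ in $G$, there is a vanishing sequence $(u_j)$ with
$$\supp u_j\subset N,\qquad\|u_j\|_1\le2,\qquad\|u_j*\mu\|>\delta .$$
\end{lem}
\pf Suppose that the net $k^U*\mu$ converges in norm to $\nu$ as $U$ shrinks.
Then $\nu\in Y$, and by Lemma \ref{conv}, $k^U*\mu_A\to\nu_A$ uniformly on
compact sets. Also $k^U*\mu_A\to\mu_A$ in $L^1$ of every compact set. So
$\mu-\nu$ is weakly null. By $(A)$ we get $\mu=\nu\in Y$, and $\mu$ translates
continuously, contrary to assumption.

Hence the net is not Cauchy. There is $\delta>0$ such that every neighborhood
of $0$ contains sets $U,U'$ with $\|(k^U-k^{U'})*\mu\|>\delta$. Choose
inductively compact symmetric neighborhoods $N\supset N_1\supset N_2\supset
\cdots$ and differences $u_j=k^U-k^{U'}$ of this kind, with $U,U'\subset N_j$,
so that
$$N_{j+1}+N_{j+1}\subset N_j,\qquad
\|(u_j)_t-u_j\|_1\le1/j\quad(t\in N_{j+1}).$$
The intersection $H$ of the $N_j$ is a compact subgroup. If $m_H$ is its
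normalized Haar measure, then $\|u_j*m_H-u_j\|_1\le1/j$. Let $g\in L^1(G)$,
$g'=m_H*g$ and $\eta>0$. The open set $\{t:\ \|g'_t-g'\|_1<\eta\}$ contains
$H$, so it contains $N_j$ for large $j$. Since $\int u_j=0$, for such $j$ we
have
$$\|u_j*g\|_1\le\|u_j*g'\|_1+\|g\|_1/j\le2\eta+\|g\|_1/j .$$
Thus $(u_j)$ is vanishing, and the lemma is proved.

\bigskip
For a compact symmetric neighborhood $W$ of $0$ in $\Gamma$, let
$\phi=|\psi|^2$, where $\psi\in L^2(G)$ has Fourier transform $|W|^{-1/2}1_W$.
Then $\phi\ge0$, $\int\phi=1$ and $\supp\widehat\phi\subset W+W$. By the
Cauchy--Schwarz inequality and Plancherel's theorem,
\begin{equation}\label{phi}
\|\phi_{-s}-\phi\|_1\le2\sup_{\gamma\in W}|\gamma(s)-1| .
\end{equation}
Multiplying the orbit by such a function and summing over partitions is the
method of \cite[Section 3]{ams}, where a single convolution operator is
transferred. We need a version for averages of several operators that can also
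be localized to a compact set.

\begin{mainlem}\label{mainlemma}
Let $T$ satisfy (\ref{adj}), and let $\mu$ be weakly bounded with spectrum in
the closed set $S$. Let $K$ be a closed subset of $G$, let
$u_1,\dots,u_J\in L^1(G)$, and let $a_1,\dots,a_J$ be convex weights. Suppose
that
$$\sum_ja_j\int_K|u_j*f|\,dt\le\epsilon\|f\|_1
\quad\mbox{for all }f\in L^1_{S+W+W}(G).$$
Then, with $\phi$ as above and $b$ as in Lemma \ref{conv},
$$\sum_ja_j\int_K\phi(t)\,\|T_t(u_j*\mu)\|\,dt\le
b\Big(\epsilon+\sum_ja_j\int_G|u_j(s)|\,\|\phi_{-s}-\phi\|_1\,ds\Big).$$
\end{mainlem}
\pf Let $A\in\Sigma$ and $\gamma\notin S+W+W$. The transform of
$k=\gamma\check\phi$ is supported in $\gamma-(W+W)$, which misses $S$. So
$\widehat{\phi\mu_A}(\gamma)=k*\mu_A(0)=0$, and the hypothesis applies to
$f=\phi\mu_A$. By Lemma \ref{conv}(b),
$$\phi(t)\,T_t(u_j*\mu)(A)=u_j*(\phi\mu_A)(t)
+\int_Gu_j(s)\big(\phi(t)-\phi(t-s)\big)\mu_A(t-s)\,ds .$$
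Take absolute values, integrate over $K$, average with the weights $a_j$, and
sum over the members $A$ of a partition $\pi$. Since
$\sum_{A\in\pi}|\mu_A|\le b$, we obtain the desired inequality with
$\sum_{A\in\pi}|T_t(u_j*\mu)(A)|$ in place of $\|T_t(u_j*\mu)\|$. As $\pi$ is
refined, these continuous functions of $t$ increase to the bounded continuous
function $\|T_t(u_j*\mu)\|$. By Dini's theorem the convergence is uniform on
compact sets, and the lemma follows.

\begin{cor}\label{transfer}
Let $T$ satisfy (\ref{adj}) and $\|T_t\|\le c$, and let $\mu$ be weakly
measurable with spectrum in $S$. If $V$ is a neighborhood of $0$ in $\Gamma$
and $\sum_ja_j\|u_j*f\|_1\le\epsilon\|f\|_1$ for all $f\in L^1_{S+V}(G)$, then
$$\sum_ja_j\|u_j*\mu\|\le c^2\epsilon\|\mu\| .$$
\end{cor}
\pf Apply the Main Lemma with $K=G$, using
$\|T_t(u_j*\mu)\|\ge c^{-1}\|u_j*\mu\|$. Let $W$ shrink to $0$. The error term
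tends to $0$ by (\ref{phi}).

\bigskip
The Riesz property is qualitative, but compactness turns it into an inequality
of the required form.

\begin{lem}\label{mazur}
Let $E\subset\Gamma$ be a Riesz set, $K\subset G$ a compact set, $(u_j)$ a
vanishing sequence, and $\epsilon>0$. Then there are convex weights such that
$$\sum_ja_j\int_K|u_j*\lambda|\,dt\le\epsilon\|\lambda\|
\quad\mbox{for all }\lambda\in M_E(G).$$
\end{lem}
\pf The unit ball $B$ of $M_E(G)$ is weak-* compact because $E$ is closed. For
$u\in L^1(G)$, the function $\lambda\mapsto\int_K|u*\lambda|$ is weak-*
continuous on $B$. This follows from the equicontinuity of the functions
$u*\lambda$ if $u$ is continuous with compact support, and by approximation in
general. The functions corresponding to the $u_j$ are uniformly bounded. They
tend to $0$ pointwise on $B$, since $B\subset L^1(G)$. Hence they tend to $0$
weakly in $C(B)$. By Mazur's theorem some convex combination has norm at most
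$\epsilon$.

\section{Forelli sets and Bochner measurability}

We can now prove the characterization.

\begin{mainthm}\label{main}
Let $G$ be a locally compact abelian group and $S$ a closed subset of
$\Gamma$. The following are equivalent.

(i) For every uniformly bounded admissible representation $T$ of $G$ on a space
$M(\Sigma)$, and every weakly measurable $\mu$ with $\spec_T\mu\subset S$, the
map $t\mapsto T_t\mu$ is uniformly continuous. (Equivalently, it is Bochner
measurable on compact sets.)

(ii) $S$ is a Forelli set.

(iii) For every vanishing sequence $(u_j)$ and every $\epsilon>0$, there are a
neighborhood $V$ of $0$ in $\Gamma$ and convex weights $a_1,\dots,a_J$ such
that
\begin{equation}\label{crit}
\sum_{j=1}^Ja_j\|u_j*f\|_1\le\epsilon\|f\|_1
\quad\mbox{for all }f\in L^1_{S+V}(G).
\end{equation}
\end{mainthm}
\pf Suppose that (iii) holds and that some $\mu$ as in (i) does not translate
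continuously. Take $\delta$ and $(u_j)$ from Lemma \ref{test}. Corollary
\ref{transfer} gives $\delta\le c^2\epsilon\|\mu\|$ for every $\epsilon>0$,
which is impossible. So (iii) implies (i). By Example \ref{algebra}, (i)
implies (ii).

It remains to derive (iii) from (ii). If $G$ is compact, apply Lemma
\ref{mazur} with $E=S$ and $K=G$, and take $V=\{0\}$. So let $G$ be noncompact,
and suppose that (iii) fails for $(u_j)$ and $\epsilon$. We construct a
functional that violates (ii).

\smallskip
{\em Step 1. For all $V$ and $J$ there is $f\in L^1_{S+V}(G)$ with
$\|f\|_1\le1$ and $\|u_j*f\|_1>\epsilon$ for every $j\le J$.}

Let $C\subset\R^J$ be the convex hull of the vectors
$(\|u_j*f\|_1)_{j\le J}$, where $f$ runs through the unit ball of
$L^1_{S+V}(G)$. If $C$ missed the open convex set
$\{x:\ x_j>\epsilon\mbox{ for all }j\}$, a separating functional would have
nonnegative coefficients, and after normalization it would give (\ref{crit}).
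Hence there are $f_1,\dots,f_r\in L^1_{S+V}(G)$ with
$$\sum_i\|f_i\|_1\le1,\qquad\sum_i\|u_j*f_i\|_1>\epsilon\quad(j\le J).$$
Put $f=\sum_i(f_i)_{x_i}$. As the differences of the points $x_i$ tend to
infinity, $\|u_j*f\|_1$ tends to $\sum_i\|u_j*f_i\|_1$. This proves the claim.

\smallskip
{\em Step 2. Separating these functions from one another.}

Let $\kappa$ be the least number of compact sets needed to cover $G$. It is an
infinite cardinal, and it is countable if $G$ is $\sigma$-compact. Enlarging
the sets and taking finite unions, we find $\kappa$ compact sets such that every
compact set lies in one of them. So $\Gamma$ has a neighborhood base
${\cal V}$ at $0$ with at most $\kappa$ members. For
$\alpha=(V,J)\in{\cal V}\times\N$, take $f_\alpha$ from Step 1 and a compact
set $K_\alpha$ with
$$\int_{K_\alpha}|u_j*f_\alpha|-\int_{G\setminus K_\alpha}|u_j*f_\alpha|
>\epsilon\qquad(j\le J).$$
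We may translate $f_\alpha$ and $K_\alpha$ together. Fix a compact symmetric
neighborhood $N$ of $0$ in $G$, and well-order the indices so that each has
fewer than $\kappa$ predecessors. We can then arrange, one index at a time,
that the sets $K_\alpha+N$ are pairwise disjoint. Indeed, at each stage the
forbidden translations form a union of fewer than $\kappa$ compact sets.

The family $(K_\alpha)$ is now disjoint and locally finite. So there are
$\theta_j\in L^\infty(G)$ with $|\theta_j|\le1$ and
$\theta_j\cdot(u_j*f_\alpha)=|u_j*f_\alpha|$ on $K_\alpha$ for every $\alpha$.
The functions $h_j=\check u_j*\theta_j$ form a bounded sequence in $C_u(G)$,
and
\begin{equation}\label{witness}
{\rm Re}\int h_jf_\alpha={\rm Re}\int\theta_j\,(u_j*f_\alpha)>\epsilon
\qquad(\alpha=(V,J),\ j\le J).
\end{equation}

{\em Step 3. Passing to the limit.}

Direct the indices by letting $V$ shrink and $J$ grow. Let $\Lambda$ be a
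weak-* cluster point of the net $(f_\alpha)$ in the unit ball of $C_u(G)^*$.
Note that $k*\Lambda(h)=\Lambda(\check k*h)$ for $h\in C_u(G)$. If
$\supp\widehat k$ is compact and misses $S$, then it misses $S+V$ for small
$V$. In that case $k*f_\alpha=0$ eventually, and so $k*\Lambda=0$. Thus the
spectrum of $\Lambda$ lies in $S$.

By (ii), $\Lambda$ translates continuously, so $k^U*\Lambda\to\Lambda$ in norm.
For fixed $U$,
$$|k^U*\Lambda(h_j)|\le\|k^U*u_j\|_1\to0\qquad(j\to\infty).$$
It follows that $\Lambda(h_j)\to0$. But (\ref{witness}) gives
${\rm Re}\,\Lambda(h_j)\ge\epsilon$ for all $j$. This contradiction completes
the proof.

\bigskip
In (iii) the neighborhood $V$ may depend on the data. If a fixed neighborhood
of $S$ is a Riesz set, we get a stronger conclusion.

\begin{thm}\label{unbounded}
Suppose that $S$ is closed and that $S+V$ is a Riesz set for some compact
neighborhood $V$ of $0$ in $\Gamma$. Let $T$ be any admissible representation,
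with no assumption on the size of $\|T_t\|$. Then every weakly bounded $\mu$
with $\spec_T\mu\subset S$ translates continuously. In particular, $S$ is a
Forelli set.
\end{thm}
\pf Suppose not, and let $\delta$ be given by Lemma \ref{test}. Fix $W$ with
$W+W\subset V$, the corresponding $\phi$, and a compact set $K$ with
$\int_K\phi>0$. By Lemma \ref{conv}(c),
$c_K=\sup_{t\in K}\|T_{-t}|_Y\|$ is finite.

Given $\epsilon>0$, apply Lemma \ref{test} with
$N=\{s:\ \|\phi_{-s}-\phi\|_1<\epsilon\}$. Choose weights for the resulting
sequence $(u_j)$ by Lemma \ref{mazur}, with $E=S+V$. For $t\in K$ we have
$\|T_t(u_j*\mu)\|\ge\delta/c_K$, so the Main Lemma gives
$$\frac{\delta}{c_K}\int_K\phi\,dt\le3b\epsilon .$$
Nothing here depends on $\epsilon$ except the last factor, and we have a
contradiction.

\bigskip
By the classical F.\ and M.\ Riesz Theorem, $[-1,\infty)$ is a Riesz set in
$\R$. So we obtain the Main Theorem of \cite{am} with one hypothesis removed.

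\begin{cor}
Let $(T_t)_{t\in\R}$ be any group of isomorphisms of $M(\Sigma)$ satisfying
(\ref{adj}) and hypothesis $(A)$. If $\mu$ is weakly analytic, then
$t\mapsto T_t\mu$ is continuous, and hence Bochner measurable.
\end{cor}

The applications in \cite[Theorems 3.7 and 4.2]{am} extend to all Forelli sets,
by the argument given there.

\begin{cor}
Let $S$ be a Forelli set, and let $T$ and $\mu$ be as in Theorem
\ref{main}(i). If $P$ is a bounded operator commuting with every $T_t$, then
$P\mu$ translates continuously and $\spec_TP\mu\subset\spec_T\mu$. When $T$ is
given by mappings of the sigma algebra, this applies to the absolutely
continuous and singular parts of $\mu$ with respect to any quasi-invariant
measure.
\end{cor}
\pf The orbit $T_tP\mu=PT_t\mu$ is continuous. Since $k*\mu$ is now the Bochner
integral $\int k(s)T_{-s}\mu\,ds$, we have $k*P\mu=P(k*\mu)$, which gives the
inclusion of spectra. In the last situation, the two projections of the
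Lebesgue decomposition commute with $T$.

\section{Locally finite and star-shaped sets}

We call $S\subset\Gamma$ locally finite if it meets every compact set in
finitely many points. Let $\Gamma_d$ denote $\Gamma$ with the discrete
topology, so that $\Gamma_d$ is the dual of $bG$. We write ${\bf M}$ for the
mean value of an almost periodic function.

\begin{thm}\label{discrete}
A locally finite set $S\subset\Gamma$ is a Forelli set if and only if it is a
Riesz set in $\Gamma_d$.
\end{thm}
\pf Let $G$ act on $M(bG)$ as in Example \ref{algebra}. The Fourier
coefficients of $k*\lambda$ are $\widehat k(\gamma)\widehat\lambda(\gamma)$. So
every $\lambda\in M_S(bG)$ has spectrum in $S$. If $S$ is a Forelli set, then
$\lambda$ translates continuously by the Main Theorem. Hence it is a norm limit
of measures $k*\lambda$ with $\supp\widehat k$ compact. These are trigonometric
polynomials, so $\lambda\in L^1(bG)$.

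Conversely, let $S$ be a Riesz set in $\Gamma_d$. Suppose that some $\mu$ as in
Theorem \ref{main}(i) does not translate continuously, and take $\delta$ and
$(u_j)$ from Lemma \ref{test}. After perturbing the $u_j$ by functions whose
norms tend to $0$, we may assume that each $\widehat u_j$ has compact support.
Consider the functions $\lambda\mapsto\|u_j*\lambda\|$ on the unit ball of
$M_S(bG)$. They are uniformly bounded. They are weak-* continuous, since each
involves only finitely many Fourier coefficients. They tend to $0$ pointwise,
since $\widehat u_j\to0$ pointwise and each $\lambda$ is a norm limit of
trigonometric polynomials. As in Lemma \ref{mazur}, given $\epsilon>0$ there
are convex weights such that
$$\sum_{j\le J}a_j\,{\bf M}|u_j*p|\le\epsilon\,{\bf M}|p|$$
for all trigonometric polynomials $p$ with frequencies in $S$.

Choose $k$ with $\|k\|_1\le2$ such that $\widehat k$ has compact support and
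equals $1$ on the supports of $\widehat u_1,\dots,\widehat u_J$
\cite[Theorem 2.6.8]{rudin}. The bounded function $p=k*\mu_A$ has its spectrum
in the finite set $S\cap\supp\widehat k$. It is therefore a trigonometric
polynomial with frequencies in that set \cite[Section 7.8]{rudin}, and
$u_j*p=u_j*\mu_A$. Summing over a partition $\pi$, we get
$$\sum_ja_j\,{\bf M}\Big(\sum_{A\in\pi}|T_t(u_j*\mu)(A)|\Big)\le2b\epsilon .$$
The orbit of $u_j*\mu$ is bounded and spans a finite dimensional space. So, as
$\pi$ is refined, the inner sum converges uniformly in $t$ to
$\|T_t(u_j*\mu)\|$, which is at least $\delta/c$. Thus
$\delta/c\le2b\epsilon$ for every $\epsilon>0$, a contradiction.

\begin{ex}\label{logp}
{\rm If $B\subset\R$ is linearly independent over $\Q$, then $B\cup(-B)$ is a
Sidon set in $\R_d$, and hence a Riesz set there \cite[Section 5.7]{rudin}. So
$S=\{\pm\log p:\ p\mbox{ prime}\}$ is a Forelli set. Every uniform neighborhood
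of $S$ contains the complement of a bounded interval, so Theorem
\ref{unbounded} does not apply to it. Likewise $\{n+\epsilon_n:\ n\in\Z\}$ is a
Forelli set whenever $|\epsilon_n|<1/4$ and the numbers $n+\epsilon_n$ are
independent, although $\Z$ is not.}
\end{ex}

For star-shaped sets we use two results on wave front sets. The limit cone
$E_\infty$ of $E\subset\R^n$ consists of all limits of sequences $r_m\xi_m$,
with $\xi_m\in E$ and $0<r_m\to0$. If $\lambda$ is a tempered distribution and
$\supp\widehat\lambda\subset E$, then ${\rm WF}_x(\lambda)\subset E_\infty$ for
all $x$ \cite[Lemma 8.1.7]{horm}. Brummelhuis \cite[Theorem 1.4]{br} proved
that a measure $\lambda$ is absolutely continuous if
${\rm WF}_x(\lambda)\cap-{\rm WF}_x(\lambda)=\emptyset$ for all $x$. Together
these show that a closed set $E$ with $E_\infty\cap-E_\infty\subset\{0\}$ is a
Riesz set.

\begin{thm}\label{star}
Let $S\subset\R^n$ be closed and star-shaped about one of its points, and let
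$V$ be the closed unit ball. The following are equivalent: (a) $S$ contains no
line; (b) $S+V$ is a Riesz set; (c) $S$ is a Forelli set. When they hold, the
conclusion of Theorem \ref{unbounded} holds for $S$.
\end{thm}
\pf Let $S$ be star-shaped about $p$, let $\xi=\lim r_m\xi_m\in S_\infty$, and
let $\tau\ge0$. For large $m$ we have $p+\tau r_m(\xi_m-p)\in S$, and so
$p+\tau\xi\in S$. Thus (a) implies $S_\infty\cap-S_\infty=\{0\}$. Since
$(S+V)_\infty=S_\infty$, (b) follows. By Theorem \ref{unbounded}, (b) implies
(c) and the last assertion.

If $S$ contains a line, then it contains a set $q+\Z\xi$ with $\xi\ne0$. The
Haar measure of the annihilator of $\xi$ in $b\R^n$ is singular. Its product
with the character $q$ has Fourier transform supported by $q+\Z\xi$. By Theorem
\ref{discrete}, $q+\Z\xi$ is not a Forelli set, and so neither is $S$.

\bigskip
A cone to which this theorem applies need not lie in any half-space. An example
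in the plane is the union of three narrow sectors whose axes meet at angles of
$2\pi/3$.

\section{Counterexamples}

A closed independent subset of $\R$ has empty interior, so it is a Riesz set in
$\R$. By Example \ref{logp} it is also a Riesz set in $\R_d$. Hence the next
theorem shows that $C_u(G)$ cannot be replaced, in the definition of a Forelli
set, by $C_0(G)$ and the almost periodic functions, even if both are used.

\begin{thm}\label{indep}
There is a closed set $S\subset\R$ that is linearly independent over $\Q$ and
is not a Forelli set.
\end{thm}

We will remove the linear relations among the frequencies of the Fej\'er
kernels step by step, while almost preserving $L^1$ norms. The following lemma
makes this possible. Averaging Riesz products against a measure with prescribed
moments, as we do in its proof, is a device of M\'ela \cite{mela}.

\begin{lem}\label{split}
Let $N,L\in\N$ and $0<\eta<1$. There are trigonometric polynomials
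$H,H_1,\dots,H_N$ on some torus $\T^d$ such that $\|H\|_1=1$,
$\|H_i-H\|_1<\eta$ for each $i$, and
$$l_1\alpha_1+\dots+l_N\alpha_N\ne0$$
whenever $\alpha_i\in\Z^d$ is a frequency of $H_i$ and the $l_i$ are integers
with $0<\max|l_i|\le L$.
\end{lem}
\pf Put $D=LN$. Choose a finitely supported real measure $\tau$ on $[-1,1]$
with $\int r\,d\tau=2$, and with $\int r^l\,d\tau=0$ for $0\le l\le D$,
$l\ne1$. For $z\in\T^n$ let
$$Q(z)=\int_{-1}^1\int_0^{2\pi}e^{-is}
\prod_{k=1}^n\big(1+r\,{\rm Re}(e^{is}z_k)\big)\,\frac{ds}{2\pi}\,d\tau(r).$$
Each product is nonnegative and has integral $1$, so $\|Q\|_1\le\|\tau\|$.
Write $|\alpha|=\sum|\alpha_k|$ for the length of a frequency. The coefficient
of $z^\alpha$ in $Q$ is $\int(r/2)^{|\alpha|}d\tau$ if
$\alpha\in\{0,\pm1\}^n$ and $\sum\alpha_k=1$, and it is $0$ otherwise. So all
frequencies of $Q-\sum z_k$ have length greater than $D$.

By H\"older's inequality,
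$$\Big\|\sum z_k\Big\|_1\ge\Big\|\sum z_k\Big\|_2^3\Big/\Big\|\sum z_k\Big\|_4^2
\ge\sqrt{n/2}.$$
Thus $h=\beta\sum z_k$ has $L^1$ norm $1$ for some $0<\beta\le\sqrt{2/n}$. Put
$h'=h-\beta Q$. All frequencies of $h'$ have length greater than $D$. Since
$\tau$ does not depend on $n$, we have $\|h-h'\|_1<\eta$ when $n$ is large.

On $(\T^n)^N$ let $H=h\otimes\dots\otimes h$, and obtain $H_i$ from $H$ by
putting $h'$ in the $i$th place. Suppose that $l_i\ne0$, and look at the $i$th
block of coordinates. There $l_i\alpha_i$ has length greater than $D$, while
the other terms have total length at most $L(N-1)$. So the sum is not $0$.

\bigskip\noindent
{\bf Proof of Theorem \ref{indep}.} Write $e_\xi(t)=e^{i\xi t}$. For a
trigonometric polynomial $p$ on $\R$, let $\sigma(p)$ be its set of
frequencies, and let $\|p\|={\bf M}|p|$ be its norm in $M(b\R)$. Suppose that
$\omega_1,\dots,\omega_d$ are independent over $\Q$ modulo the rational span of
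$\sigma(p)$, and that $P$ is a trigonometric polynomial on $\T^d$. Then, by the
Kronecker--Weyl theorem,
\begin{equation}\label{product}
\|p\cdot P(e_{\omega_1},\dots,e_{\omega_d})\|=\|p\|\,\|P\|_1 .
\end{equation}

{\em The construction.} We define trigonometric polynomials $g_m$ and $g_{m,n}$
for $m\ge0$ and $n\in\Z$, with $g_{m,n}=g_m$ when $|n|>m$. We also define
numbers $\rho_m>0$. Start with $g_0=g_{0,n}=1$ and $\rho_1=1/16$.

At stage $m\ge1$, write $g_{m-1,n}=\sum_\xi c_{n,\xi}e_\xi$. Consider the
finitely many pairs $(n,\xi)$ with $|n|\le m$ and $\xi\in\sigma(g_{m-1,n})$.
Apply Lemma \ref{split}, with $L=m$ and one index for each pair, to get
polynomials $H$ and $H_{n,\xi}$. Make them into functions on $\R$ by the
substitution in (\ref{product}). We take the $\omega_i$ independent modulo the
rational span of $1$ and all earlier frequencies, and so small that all
frequencies of $H$ and of the $H_{n,\xi}$ have modulus less than $\rho_m$. Put
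$$g_m=g_{m-1}H,\qquad
g_{m,n}=\sum_\xi c_{n,\xi}\,e_\xi H_{n,\xi}\quad(|n|\le m).$$
If $\eta$ was chosen small enough, then
$\|g_{m,n}-g_{m-1,n}H\|\le2^{-m-1}$ for $|n|\le m$. For $|n|>m$ this difference
is $0$. By (\ref{product}) and induction,
\begin{equation}\label{close}
\|g_m\|=1,\qquad\|g_{m,n}-g_m\|\le2^{-\max(|n|,1)} .
\end{equation}

Let $F_m=\{n+\zeta:\ |n|\le m,\ \zeta\in\sigma(g_{m,n})\}$. Each point of $F_m$
has the form $n+\xi+\alpha\cdot\omega$, where $\alpha\in\Z^d$ is a frequency of
$H_{n,\xi}$. We call it a child of $n+\xi$; it lies within $\rho_m$ of this
parent. The independence of the $\omega_i$ prevents cancellation, so every
parent has a child. This independence and Lemma \ref{split} also show that
$\sum l_ix_i\ne0$ whenever $x_1,\dots,x_q\in F_m$ have distinct parents and the
$l_i$ are integers with $0<|l_i|\le m$. Let $d_m>0$ be the least modulus of
these finitely many sums. We finish stage $m$ by choosing $\rho_{m+1}$ with
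$$\rho_{m+1}\le\rho_m/2,\qquad2m^2\rho_{m+1}<d_m .$$
Put $r_m=\sum_{l>m}\rho_l$. Then $r_0\le1/8$, $r_m\to0$, and $m^2r_m<d_m$. In
particular, $\sigma(g_{m,n})\subset[-1/8,1/8]$. Define the closed set
$$S=\bigcap_{M\ge1}\overline{\bigcup_{m\ge M}F_m}.$$
Following a line of descendants, we see that
\begin{equation}\label{near}
F_m\subset S+[-r_m,r_m].
\end{equation}
Each $s\in S$ lies within $1/8$ of an integer $n$. Following ancestors, we see
that $s$ lies within $r_m$ of $F_m$ for all $m\ge\max(|n|,1)$.

\smallskip
{\em The set $S$ is independent.} Let $s_1,\dots,s_q\in S$ be distinct, and let
$l_1,\dots,l_q$ be nonzero integers. Take $m$ large, with $m\ge q$ and
$m\ge\max|l_i|$, and choose $x_i\in F_m$ with $|x_i-s_i|\le r_m$. The parent of
$x_i$ is within $r_{m-1}$ of $s_i$, so for large $m$ the parents are distinct.
Hence
$$\Big|\sum l_is_i\Big|\ge d_m-m^2r_m>0 .$$

{\em The set $S$ is not a Forelli set.} Consider
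$$p_m=\sum_{|n|\le m}\Big(1-\frac{|n|}{m+1}\Big)e_n\,g_{m,n},$$
whose frequencies lie in $F_m$. Replacing every $g_{m,n}$ by $g_m$ gives the
Fej\'er kernel times $g_m$. This product has norm $1$, by repeated use of
(\ref{product}). So (\ref{close}) gives $\|p_m\|\le1+5/2<4$.

Take $u\in L^1(\R)$ with $\widehat u=1$ on $[-1/8,1/8]$ and $\widehat u=0$ off
$[-1/2,1/2]$. The sequence $u_j=e_ju$, $j\ge1$, is vanishing. For $m\ge2j$,
(\ref{close}) gives
$$\|u_j*p_m\|=\Big(1-\frac j{m+1}\Big)\|g_{m,j}\|\ge\frac14 .$$
Suppose that $S$ is a Forelli set. Then (\ref{crit}) holds with
$\epsilon=1/20$, some weights $a_1,\dots,a_J$, and some $V=[-2v,2v]$. Choose
$m\ge2J$ with $r_m\le v$. By (\ref{near}), the measure $p_m\in M(b\R)$ has its
spectrum in $S'=S+[-v,v]$. Corollary \ref{transfer}, applied to $S'$ and the
neighborhood $[-v,v]$, yields
$$\frac14\le\sum_ja_j\|u_j*p_m\|\le\frac{\|p_m\|}{20}<\frac15 .$$
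This contradiction proves the theorem.

\bigskip
We turn to the hypotheses on $T$. Hypothesis $(A)$ is necessary, as observed in
\cite{am}: a nonzero weakly null measure has empty spectrum and cannot
translate continuously. The next example shows that, for a general Forelli set,
the bound on $\|T_t\|$ cannot be relaxed to any rate of growth.

\begin{ex}
{\rm Let $w$ be nondecreasing and unbounded on $[0,\infty)$, with
$2\le w(t)\le2+t$. Enumerate $\Z$ as $n_1,n_2,\dots$, and choose
$1\le t_1<t_2<\cdots$ with $w(t_l)\ge2l+2$. Choose numbers $s_n=n+\epsilon_n$,
independent over $\Q$, with $|\epsilon_{n_l}|\le2^{-l-2}/t_l$. By Example
\ref{logp}, $S=\{s_n\}$ is a Forelli set. On $M(\T)$ define
$$\widehat{T_t\lambda}(n)=e^{is_nt}\,\widehat\lambda(n).$$
Then $T_t$ is convolution with $\delta_{-t}+q_t$, where
$q_t(\theta)=\sum_n(e^{is_nt}-e^{int})e^{in\theta}$. If exactly $l$ of the
numbers $t_i$ are at most $|t|$, then
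$$\|T_t\|\le1+\sum_n|e^{i\epsilon_nt}-1|\le2l+2\le w(|t|).$$
Convolution operators satisfy (\ref{adj}), and a weakly null measure has all
its Fourier coefficients equal to $0$. So $T$ is admissible.

For a Schwartz function $k$, the measure $k*\lambda$ has Fourier coefficients
$\widehat k(s_n)\widehat\lambda(n)$. Hence each $\lambda_A$, which is now a
function of at most linear growth, has distributional Fourier transform
supported in $S$. But $\|T_t\delta_0-T_s\delta_0\|\ge2$ for $0<|t-s|<2\pi$, so
the orbit of $\delta_0$ is not Bochner measurable.}
\end{ex}

Finally, (\ref{adj}) cannot be omitted, even for the half-line. We build on the
sigma algebra of \cite[Example 1.6]{am}.

\begin{ex}
{\rm On the disjoint union of $\R$ and $\N$, let $\Sigma$ consist of the sets
whose trace on $\R$ is countable or co-countable. Let $\nu(A)$ be $0$ in the
first case and $1$ in the second. Denote the point masses on $\R$ by $\delta_s$
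and those on $\N$ by $\delta'_n$. Then $M(\Sigma)=\ell^1(\R)\oplus X$, where
$X=\C\nu\oplus\ell^1(\N)$. Enumerate the positive rationals as $(q_n)$, and put
$$g(s)=\sum_{n\ge1}2^{-n}e^{iq_ns}\delta'_n,\qquad f(s)=\delta_s-\nu+g(s).$$
Every measure can be written uniquely as $\mu=\sum_sc_sf(s)+x$, with
$c\in\ell^1(\R)$ and $x\in X$, and $\|\mu\|$ is comparable to
$\|c\|_1+\|x\|$. So
$$T_t\mu=\sum_sc_sf(s+t)+x$$
defines a uniformly bounded group. For each $A\in\Sigma$,
$$\mu_A(t)=\sum_sc_s\,g(s+t)(A)+x(A)$$
for all but countably many $t$.

Suppose that $\mu$ is weakly null. Taking $A=\{n\}\subset\N$, we find that
$\sum_sc_se^{iq_ns}=0$ for every $n$. The almost periodic function
$q\mapsto\sum_sc_se^{iqs}$ then vanishes on $[0,\infty)$. So $c=0$, and then
$x=0$. Thus $T$ satisfies hypothesis $(A)$. The same formula shows that $f(0)$
is weakly analytic. However, $\|T_tf(0)-T_sf(0)\|\ge2$ whenever $t\ne s$, so
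its orbit is not Bochner measurable.}
\end{ex}

\noindent
{\bf Final Remarks}\ \ Condition (iii) of the Main Theorem quantifies over all
vanishing sequences, and one may wish for a simpler test. No Borel condition on
$S$ can serve in general. The measures on $b\R$ with frequencies in $\Z$ are
the lifts of measures on $\T$. So by Theorem \ref{discrete}, the subsets of
$\Z$ that are Forelli sets in $\R$ are exactly the Riesz subsets of $\Z$.
Tardivel \cite{tardivel} proved that these form a coanalytic, non-Borel family.

Two questions are not settled here. We do not characterize the sets for which
the conclusion of Theorem \ref{unbounded} holds, except among star-shaped sets.
Nor do we determine the sets for which Forelli's quasi-invariance theorem
holds. That property is strictly stronger than continuity, as a point mass on a
group of order two shows.

\begin{thebibliography}{99}
\bibitem{am} N.\ Asmar and S.\ Montgomery-Smith, {\em Analytic measures and
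Bochner measurability}, Bull.\ Sci.\ Math.\ {\bf 122} (1998), 39--66;
arXiv:math/9501211.
\bibitem{am2} N.\ Asmar and S.\ Montgomery-Smith, {\em Decomposition of
analytic measures on groups and measure spaces}, Studia Math.\ {\bf 146}
(2001), 261--284; arXiv:math/0005099.
\bibitem{ams} N.\ Asmar, S.\ Montgomery-Smith and S.\ Saeki, {\em Transference
in spaces of measures}, J.\ Funct.\ Anal.\ {\bf 165} (1999), 1--23;
arXiv:math/9708204.
\bibitem{bochner} S.\ Bochner, {\em Boundary values of analytic functions in
several variables and of almost periodic functions}, Ann.\ of Math.\ {\bf 45}
(1944), 708--722.
\bibitem{br} R.\ G.\ M.\ Brummelhuis, {\em A microlocal F.\ and M.\ Riesz
theorem with applications}, Rev.\ Mat.\ Iberoamericana {\bf 5} (1989), 21--36.
\bibitem{dg} K.\ de Leeuw and I.\ Glicksberg, {\em Quasi-invariance and
analyticity of measures on compact groups}, Acta Math.\ {\bf 109} (1963),
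179--205.
\bibitem{ft} C.\ Finet and V.\ Tardivel-Nachef, {\em Lacunary sets on
transformation groups}, Hokkaido Math.\ J.\ {\bf 23} (1994), 1--19.
\bibitem{forelli} F.\ Forelli, {\em Analytic and quasi-invariant measures},
Acta Math.\ {\bf 118} (1967), 33--59.
\bibitem{hr} E.\ Hewitt and K.\ A.\ Ross, {\em Abstract Harmonic Analysis I},
Springer, 1963.
\bibitem{horm} L.\ H\"ormander, {\em The Analysis of Linear Partial
Differential Operators I}, Springer, 1983.
\bibitem{mela} J.-F.\ M\'ela, {\em Mesures $\varepsilon$-idempotentes de norme
born\'ee}, Studia Math.\ {\bf 72} (1982), 131--149.
\bibitem{meyer} Y.\ Meyer, {\em Spectres des mesures et mesures absolument
continues}, Studia Math.\ {\bf 30} (1968), 87--99.
\bibitem{rudin} W.\ Rudin, {\em Fourier Analysis on Groups}, Interscience,
1962.
\bibitem{tardivel} V.\ Tardivel, {\em Ensembles de Riesz}, Trans.\ Amer.\
Math.\ Soc.\ {\bf 305} (1988), 167--174.
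\bibitem{yama} H.\ Yamaguchi, {\em The F.\ and M.\ Riesz theorem on certain
transformation groups}, I and II, Hokkaido Math.\ J.\ {\bf 17} (1988) and
{\bf 19} (1990).
\end{thebibliography}

\end{document}
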